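# Twisted characters of small representations of GL(N) over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flicker and Zinoviev computed the twisted character of $1_3\times\chi$ on the elliptic set of $\mathrm{GL}_4(F)$, for $F$ $p$-adic, $p$ odd and $\chi$ unramified quadratic. We give a closed formula for every $N$, every local field (including characteristic 2) and every $\chi$ with $\chi^2=1$, as a distribution on all of $\mathrm{GL}_N(F)$. Over nonarchimedean fields of characteristic not 2 we then treat every maximal parabolic subgroup, and the lifts of the trivial representations of all elliptic twisted endoscopic groups. For the parabolic of type $(2n-2,2)$ the character counts points on hyperelliptic curves.

## 1. Introduction

Let $F$ be a local field, with normalized absolute value and a nontrivial additive character $\psi$. Put $G=\mathrm{GL}_N(F)$ and $\theta(g)=(g^t)^{-1}$. If an operator $T$ satisfies $T\pi(g)=\pi(\theta g)T$, the *twisted character* of $\pi$ is the distribution $f\mapsto\operatorname{tr}(\pi(f)T)$. It is invariant under $B\mapsto gBg^t$, so we view $B\in G$ as a bilinear form.

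Throughout, $\chi$ and $\chi_i$ are characters of $F^\times$ of order at most 2. We write $\chi[r]$ for $\chi\circ\det$ on $\mathrm{GL}_r(F)$, $\times$ for normalized induction, and $\varepsilon(\chi)=\varepsilon(\frac12,\chi,\psi)$.

Let $N\ge 2k-1$, and let $\sigma$ be an irreducible unitary $\theta$-invariant representation of $H=\mathrm{GL}_k(F)$. Fix an intertwining involution $A$, with $A=1$ if $\dim\sigma=1$, and let $\Theta_\sigma$ be the resulting twisted character. We denote by $\Theta^N_\sigma$ the twisted character of $1[N-k]\times\sigma$, for the operator $T$ of §3. Write
$$N=2n+e,\qquad k=2m+e',\qquad e,e'\in\{0,1\}.$$

### 1.1. Previous results

*Direct computations.* For $p$-adic $F$ with $p$ odd, $\Theta^N_\chi$ was computed on the elliptic set in three cases:

- $N=3$ and $\chi=1$ [FK, FZ1];
- $N=4$ and $\chi=1$ [FZ2];
- $N=4$ and $\chi$ unramified [FZ3], where the ramified case is left open.

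A conjugate-self-dual analogue for $N=3$ is in [FZ4].

*Endoscopy.* In characteristic zero, Arthur [Ar, Theorem 2.2.1] expresses the twisted characters in Theorems A–C below as transfers of stable distributions on classical groups. The proof is global; see [AGIKMS] and the recent preprint [HD] for its remaining inputs.

For the representations in Theorems A and B, that stable distribution is a one-dimensional character (see [Mo, AMR]). The known transfer factors [Wa], which Li [Li] relates to Weil indices, then lead to closed formulas on the regular set. For Theorem C with $k\ge2$, the stable distribution belongs to an infinite-dimensional packet, and the endoscopic identity does not evaluate it.

*Integrability.* Twisted characters over $p$-adic fields are locally integrable [Cl]. Tsai [Ts] treats positive characteristic not dividing the order of the Weyl group, assuming local character expansions.

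### 1.2. Results

Let $Q$ be a quadratic form on $F^N$, with polar matrix $S$. For $Q_B(x)=xBx^t$ we have $S=B+B^t$. Put
$$\Delta(Q)=(-1)^n2^{-e}\det S.$$
This is an integer polynomial in the coefficients of $Q$, so it is defined in every characteristic.

Suppose $\Delta(Q)\neq0$. Put $\operatorname{cl}(Q)=1$ if the Clifford algebra (for $N$ even) or the even Clifford algebra (for $N$ odd) is split, and $\operatorname{cl}(Q)=-1$ otherwise. For $N$ even, let $\chi_Q$ be the character attached to the centre of the even Clifford algebra. Define
$$s_\chi(Q)=\begin{cases}2\operatorname{cl}(Q)&N\text{ even},\ \chi_Q=\chi,\\ 0&N\text{ even},\ \chi_Q\ne\chi,\\ \chi(\Delta(Q))\operatorname{cl}(Q)&N\text{ odd}.\end{cases}$$

**Theorem A.** *For every local field $F$, every $N\geq1$ and every $\chi$, the distribution $\Theta^N_\chi$ is given on all of $G$ by the function*
$$\Theta^N_\chi(B)=\varepsilon(\chi)\,s_\chi(Q_B)\left|\frac{\det B}{\Delta(Q_B)}\right|^{1/2}.$$
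*This function is locally $L^\alpha$ for $1\le\alpha<2$.*

The factor $\varepsilon(\chi)$ disappears if $T$ is rescaled to the involution $\varepsilon(\chi)^{-1}T$.

To recover [FZ3], take $N=4$ and $B=gJ^{-1}$, with their matrix $J$. Their Jacobian is $|\Delta(Q_B)/\det B|^{1/2}$. The character $\chi_{Q_B}$ is trivial on their types I and III, and corresponds to their field $E_3$ on types II and IV. This gives their values $0$ and $\pm2$.

For the remaining results, $F$ is nonarchimedean of characteristic not 2; residue characteristic 2 is allowed. Define a monic polynomial $p_B(\tau)$ of degree $n$ by
$$\det(zB+z'B^t)=\det B\cdot(z+z')^e(zz')^n\,p_B(z/z'+z'/z).\tag{1}$$
Call a monic polynomial $P$ *regular* if $(\tau^2-4)P(\tau)$ is separable. Call $B$ *regular* if $p_B$ is, that is, if $B^{-1}B^t$ has distinct eigenvalues.

To a regular $P$ of degree $m$ attach the étale algebras
$$R=F[t]/(P(t)),\qquad L=R[x]/(x^2-tx+1),\qquad \bar x=x^{-1}.$$
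Write $R=\prod R_i$ as a product of fields, and correspondingly $L=\prod L_i$. Let $\eta_i$ be the character of $R_i^\times$ attached to $L_i/R_i$. Put
$$\eta_P=\prod_i\eta_i,\qquad \varepsilon_P=\prod_i\varepsilon(\tfrac12,\eta_i,\psi\circ\operatorname{Tr}_{R_i/F}),$$
$$J(P)=|\operatorname{disc}P|^{1/2}\,|P(-2)|^{1/2}\,|P(2)|^{e'-1/2}.$$
For $c\in R^\times$ and $a\in F^\times$, define a bilinear form on $L\oplus F^{e'}\cong F^k$ by
$$b_{P,c,a}=\operatorname{Tr}_{L/F}(z\alpha\bar\beta)\perp\langle a\rangle,\qquad z=c(1+x).$$
When $k$ is even, $a$ and all sums or averages over it are omitted.

Finally, $\gamma(b\otimes B)$ denotes the Weil index of the quadratic form $\sum_{i,l}B_{il}\,b(X_i,X_l)$ on $(F^k)^N$, taken modulo its radical.

**Theorem B.** *Let $N\ge2k-1$. Let $\sigma=\chi[k]$ if $N$ is odd, and $\sigma=\chi_1[k-1]\times\chi_2$ if $N$ is even. On the regular set,*
$$\Theta^N_\sigma(B)=\left(2\left|\frac{\det B}{\det(B+B^t)}\right|^{1/2}\right)^{e'}\sum_{P}\frac{|P(-2)|^{(1-e)/2}|P(2)|^{e'-1/2}}{|\operatorname{Res}(P,p_B/P)|}\operatorname*{Av}_{a}\ \gamma(b_{P,1,a}\otimes B)\,\Theta_\sigma(b_{P,1,a}).$$
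*Here $P$ runs over the monic divisors of $p_B$ of degree $m$, and the average is over $F^\times/F^{\times2}$.*

This is a finite closed formula, since $\Theta_\sigma(b)$ is either $\chi(\det b)$ or given by Theorem A.

Products of the $\chi_i[r_i]$ are irreducible and independent of the order of the factors [Ze]. Put the largest block first and twist by a quadratic character. Then Theorem B covers all $\chi_1[r_1]\times\chi_2[r_2]$ with $N$ odd, and all $\chi_1[r_1]\times\chi_2[r_2]\times\chi_3$ with $N$ even. Together with the one-dimensional representations, these include the lift of the trivial representation of every elliptic twisted endoscopic group of $\mathrm{GL}_N$.

The next theorem treats the remaining maximal parabolics. Let $\hat\eta_P$ be the Fourier transform of $\eta_P$, as a distribution on $R$, for the character $\psi_R=\psi\circ\operatorname{Tr}_{R/F}$. Let $dP$ be the self-dual measure on the coefficient space $F^m$.

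**Theorem C.** *Let $N$ be even and $1\le k\le N/2$. On the regular set,*
$$\Theta^N_{\chi[k]}(B)=\Theta^N_\chi(B)^{e'}\int_{F^m}J(P)\,\chi(P(2))\,\varepsilon_P^{N-1}\,\eta_P(\det B)\,\hat\eta_P\big(p_B(t)\big)\,dP,$$
*where the first factor is omitted if $e'=0$. The map $B\mapsto p_B(t)\in R$ is a submersion, so the integrand is a distribution in $B$. After pairing with a test function, the integral over $P$ converges absolutely.*

Write $\mathcal O$, $\varpi$ and $\mathbb F_q$ for the integers, a uniformizer and the residue field of $F$.

**Corollary D.** *Let $q$ be odd and $n\ge2$. Let $\overline W\in\mathbb F_q[s]$ be monic and separable of degree $n$, with no root in $\mathbb F_q$. Let $C$ be the affine curve $y^2=\overline W(s)$ if $n$ is even, and $y^2=s\overline W(s)$ if $n$ is odd.*

*Consider the nonempty open set of $B\in\mathrm{GL}_{2n}(F)$ such that $p_B(2+\varpi s)=\varpi^nW(s)$ for some lift $W\in\mathcal O[s]$ of $\overline W$. On this set the twisted character of $1[2n-2]\times1[2]$ equals*
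$$\frac{q+(-q)^n}{q+1}+q^{n-1}\big(\#C(\mathbb F_q)-q\big).$$

The curve has genus $\lfloor(n-1)/2\rfloor$, so elliptic curves already occur for $\mathrm{GL}_6$.

### 1.3. What is new

To our knowledge, the following are new.

- Theorems A and B in positive characteristic. For Theorem A this includes characteristic 2, local integrability and the absence of a singular part.
- Theorem C for $k\geq2$, Corollary D and the general transfer formula (Theorem 5.3), already over $\mathbb Q_p$.

In characteristic zero, the values in Theorems A and B can be extracted from Arthur's theory. There our contribution is a purely local proof.

The homogeneous model used below comes from [FK]. The Fourier transform as an intertwining operator goes back to [GGPS, GJ], and the use of Gauss integrals to [We, RS]. Theorem 5.3 is a twisted analogue of Przebinda's Cauchy Harish-Chandra integral [Pr, LP]. For $m=1$, the kernel $\hat\eta_P$ is that of Gelfand and Graev [GGPS]. Hales [Ha] found hyperelliptic curves in orbital integrals on classical groups.

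## 2. Quadratic forms

Additive measures are self-dual. For $g\in \mathrm{GL}_r(F)$ we put $|g|=|\det g|$ and $d^\times g=|g|^{-r}dg$.

If $Q$ has invertible polar matrix $S$, Weil's formula [We] states that for Schwartz functions $\phi$,
$$\int\phi(x)\psi(Q(x))\,dx=\gamma(Q)\,|S|^{-1/2}\int\hat\phi(y)\,\psi(-Q(yS^{-1}))\,dy.\tag{2}$$
In particular, for nonarchimedean $F$, the integral of $\psi\circ Q$ over a large lattice is $\gamma(Q)|S|^{-1/2}$. The Weil index $\gamma$ is a character of the Witt group.

For nondegenerate $Q,Q'$ of even dimension, we have in all characteristics [EKM, Ch. II] $\chi_{Q\perp Q'}=\chi_Q\chi_{Q'}$ and
$$\begin{gathered}\operatorname{cl}(aQ)=\chi_Q(a)\operatorname{cl}(Q),\qquad \operatorname{cl}(Q\perp\langle c\rangle)=\operatorname{cl}(-cQ),\\ \operatorname{cl}(Q\perp Q')=\operatorname{cl}(Q)\operatorname{cl}(\Delta(Q)Q').\end{gathered}\tag{3}$$
Every odd-dimensional form with $\Delta\ne0$ can be written $Q'\perp\langle c\rangle$, and then $\Delta=c\,\Delta(Q')$.

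In even dimension we also have
$$\gamma(Q)=\operatorname{cl}(Q)\,\varepsilon(\chi_Q),\qquad\gamma(aQ)=\chi_Q(a)\gamma(Q),\qquad\gamma(Q)^2=\chi_Q(-1).\tag{4}$$
The first identity implies the others, and it suffices to check it on anisotropic forms. Over a nonarchimedean field the nonzero ones are multiples $aN_{E/F}$ of norm forms and the quaternion norm form. Their indices are $\chi_E(a)\varepsilon(\chi_E)$ and $-1$ [We; JL, §1]. Over $\mathbb R$, both sides depend only on the signature modulo 8, and the same forms suffice.

## 3. The trace

In this section $N\ge2k-1$, and $k=1$ if $F$ is archimedean. Let $M$ be the space of $k\times N$ matrices, and $M^\circ$ the subset of matrices of rank $k$.

Realize $\pi=1[N-k]\times\sigma$ on the space $I(\sigma)$ of smooth functions $\Phi:M^\circ\to V_\sigma$ with
$$\Phi(hX)=|h|^{-N/2}\sigma(h)\Phi(X),\qquad \pi(g)\Phi(X)=|g|^{k/2}\Phi(Xg).$$
The map $\Phi\mapsto\big(g\mapsto|g|^{k/2}\Phi((0,1_k)g)\big)$ identifies this with the usual model.

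For a Schwartz function $\phi\in\mathcal S(M)\otimes V_\sigma$, put
$$\phi^\natural(X)=\int_H|h|^{N/2}\sigma(h)^{-1}\phi(hX)\,d^\times h.$$
The integral converges on $M^\circ$ because $N/2-k>-1$, and $\phi^\natural\in I(\sigma)$. Choose $u\in C_c^\infty(M^\circ)$ with $u\ge0$ and $\int_Hu(hX)\,d^\times h=1$. Then $\Phi=(u\Phi)^\natural$ for every $\Phi\in I(\sigma)$.

For scalar Schwartz functions $\phi,\phi'$ we have
$$\int_H\int_M|h|^{N/2}|\phi(hX)\phi'(X)|\,dX\,d^\times h<\infty.$$
For $k=1$ this follows from the local integrability of $\|X\|^{-N/2}$. For nonarchimedean $F$ we may take $\phi=\phi'=1_{M(\mathcal O)}$. On the Cartan double coset of $\operatorname{diag}(\varpi^{\lambda_i})$, the inner integral is then a constant times $q^{-(N/2)\sum|\lambda_i|}$. The volume of that coset is $O(q^{(k-1)\sum|\lambda_i|})$, and $N/2>k-1$.

Thus $\phi^\natural$ is a tempered distribution on $M$. Its Fourier transform $\mathcal F$, for the pairing $\psi(\operatorname{tr}XY^t)$, can be computed under the integral sign. Substituting $h\mapsto\theta(h)$ gives
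$$\mathcal F(\phi^\natural)(X)=\int_H|h|^{N/2}\sigma(h^t)\hat\phi(hX)\,d^\times h.\tag{5}$$
Hence $A\mathcal F(\phi^\natural)=(A\hat\phi)^\natural$. So **$T=A\mathcal F$** preserves $I(\sigma)$. It satisfies $T\pi(g)=\pi(\theta g)T$ and $T^2=\sigma(-1)=\pm1$.

For $f\in C_c^\infty(G)$ define
$$\tilde f(Z)=\int_Gf(B)|B|^{k/2}\psi(\operatorname{tr}BZ^t)\,d^\times B,\qquad f^H(b)=|b|^{N/2}\int_Mu(X)\tilde f(X^tbX)\,dX.$$
The function $\tilde f$ is Schwartz on $M_N(F)$. So $f^H$ is $|b|^{N/2}$ times a Schwartz function on $M_k(F)$, and is integrable on $H$.

**Proposition 3.1.** $\operatorname{tr}(\pi(f)T)=\operatorname{tr}(\sigma(f^H)A)$.

*Proof.* Apply (5) to $\phi=u\Phi$ and put $b=h^t$. This gives
$$\pi(f)T\Phi(X)=\int u(Y)K(X,Y)\Phi(Y)\,dY,\qquad K(X,Y)=\int_H|b|^{N/2}\tilde f(X^tbY)\,A\sigma(b)\,d^\times b.$$
The integrations are interchanged in the order $B$ with $h$, then $B$ with $Y$, then $h$ with $Y$. This is legitimate because $B$ and $Y$ range over compact sets, on which $\hat\phi(hXB)$ and $\tilde f(X^th^tY)$ are uniformly Schwartz in $h$.

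The kernel is smooth, has values of finite rank, and satisfies
$$K(h_1X,h_2Y)=|h_1h_2|^{-N/2}\sigma(h_1)K(X,Y)\sigma(h_2)^{-1}.$$
It is therefore a smooth kernel for the bundle defining $I(\sigma)$ over the compact space $H\backslash M^\circ$. Its trace is $\int u(X)\operatorname{tr}K(X,X)\,dX$, which is the assertion. ∎

## 4. Proof of Theorem A

Take $k=1$. Let $\mu$ be the image in $M_N(F)$ of the measure $u(x)\chi(a)|a|^{N/2}dx\,d^\times a$ under $(a,x)\mapsto ax^tx$. Let $D^N_\chi$ be the Fourier transform of $\mu$. Proposition 3.1 says that $\Theta^N_\chi=|B|^{1/2}D^N_\chi$ on $G$. So Theorem A follows from a statement on the whole matrix space.

**Proposition 4.1.** *The distribution $D^N_\chi$ lies in $L^\alpha_{\rm loc}(M_N(F))$ for $1\le\alpha<2$. It equals $\varepsilon(\chi)s_\chi(Q_B)|\Delta(Q_B)|^{-1/2}$.*

Both the map $(a,x)\mapsto ax^tx$ and the measure $\chi(a)|a|^{N/2}dx\,d^\times a$ are invariant under $(a,x)\mapsto(\lambda^{-2}a,\lambda x)$. So $u(x)$ may be replaced by any $u(a,x)\ge0$ with $\int u(\lambda^{-2}a,\lambda x)\,d^\times\lambda=1$. In particular,
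$$D^N_\chi(gBg^t)=|g|^{-1}D^N_\chi(B).\tag{6}$$

### Step 1: integrability for nonarchimedean $F$

Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies both $D^N_\chi$ and $\varepsilon(\chi)$ by $\chi(a)$. So assume that $\psi$ has conductor $\mathcal O$. Put $v=1-q^{-1}$, and take $u=v^{-1}1_U$, where $U$ is the set of primitive vectors of $\mathcal O^N$.

Let $D_j$ be the Fourier transform of the restriction of $\mu$ to $\varpi^{-j}M_N(\mathcal O)$. The $D_j$ are continuous functions tending to $D^N_\chi$ as distributions. Their differences are
$$E_j(B)=D_j(B)-D_{j-1}(B)=v^{-1}q^{jN/2}\int_{|a|=q^j}\int_U\chi(a)\psi(aQ_B(x))\,dx\,d^\times a.$$
By (6) it suffices to work on $M_N(\mathcal O)$.

*The support of $E_j$ is small.* Choose $c\ge1$ with $\chi$ trivial on $1+\varpi^c\mathcal O$. Let $j\ge2c$ and $i=\lfloor j/2\rfloor$.

Integrating over cosets of $\varpi^{j-i}\mathcal O^N$ shows that only those $x$ with $x(B+B^t)\equiv0\pmod{\varpi^i}$ contribute. Integrating next over cosets of $1+\varpi^c\mathcal O$ in $a$ shows that only those with $Q_B(x)\equiv0\pmod{\varpi^{j-c}}$ contribute.

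If such an $x$ exists, take it as the first vector of a basis of $\mathcal O^N$. Then $Q_B$ modulo $\varpi^i$ does not involve the first variable. Hence
$$E_j(B)\ne0\ \Longrightarrow\ |\Delta(Q_B)|\le q^{-\lfloor j/2\rfloor}.\tag{7}$$
The polynomial $\Delta(Q_B)$ is nonzero. By the standard sublevel estimate for polynomials, the set in (7) has volume $O(q^{-\beta j})$ for some $\beta>0$.

*The $L^2$ norm of $E_j$ is bounded.* The Fourier coefficients of $E_j$ on $M_N(\mathcal O)$ are the numbers $\mu(Z+M_N(\mathcal O))$ with $\|Z\|=q^j$. The sum of their absolute values is $O(q^{jN/2})$.

On the chart $x=(1,y)$ with $y\in\mathcal O^{N-1}$, the measure has absolute value $q^{jN/2}dy\,d^\times a$. The first row of $ax^tx$ is $(a,ay)$. Prescribing it modulo $\mathcal O^N$ confines $a$ to a set of $d^\times a$-measure at most $q^{-j}$, and then $y$ to a set of measure at most $q^{-j(N-1)}$.

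There are $N$ such charts, so each Fourier coefficient is $O(q^{-jN/2})$. Parseval's identity gives $\|E_j\|_2=O(1)$.

By Hölder's inequality,
$$\|E_j\|_\alpha=O\big(q^{-\beta j(1/\alpha-1/2)}\big).$$
So $D_j$ converges in $L^\alpha(M_N(\mathcal O))$ for $\alpha<2$, and $D^N_\chi$ is its limit. By (7), the sequence is locally eventually constant where $\Delta\ne0$. Thus $D^N_\chi$ is continuous there, and is the pointwise limit.

Now use instead the cutoff $u(a,x)=v^{-1}1_{\{q^{j-1},q^j\}}(|a|)$. On its support, $\|ax^tx\|\le q^j$ if and only if $x\in\mathcal O^N$. So for integral $B$ with $\Delta(Q_B)\ne0$,
$$D^N_\chi(B)=2\operatorname*{Av}_a\ \chi(a)\,\mathcal G_a(Q_B),\qquad\mathcal G_a(Q)=|a|^{N/2}\int_{\mathcal O^N}\psi(aQ(x))\,dx.\tag{8}$$
Here $\operatorname{Av}$ is the limit, as $j\to\infty$, of the averages over $|a|\in\{q^{j-1},q^j\}$. It annihilates nontrivial quadratic characters. If the polar matrix $S$ is invertible, (2) gives $\mathcal G_a(Q)=\gamma(aQ)|S|^{-1/2}$ for large $|a|$.

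### Step 2: integrability for archimedean $F$

Use a cutoff depending only on $a$. It has mass $|2|/2$ on each square class, and there are $4/|2|$ classes. So, averaging over $F^\times/F^{\times2}$,
$$D^N_\chi(\varphi)=2\operatorname*{Av}_a\ \chi(a)|a|^{N/2}\int_{F^N}\Big(\int\varphi(B)\psi(aQ_B(x))\,dB\Big)dx.$$
Insert a factor $\phi(\lambda x)$, with $\phi$ Schwartz and $\phi(0)=1$, and integrate first in $x$. By (2), this inner integral is bounded by $\|\hat\phi\|_1|aS|^{-1/2}$. It tends to $\gamma(aQ_B)|aS|^{-1/2}$ as $\lambda\to0$.

The function $|S|^{-\alpha/2}$ is locally integrable on symmetric matrices for $\alpha<2$. Over $\mathbb R$, this follows from the eigenvalue density $\prod_{i<l}|\lambda_i-\lambda_l|$. Over $\mathbb C$, it follows from the singular value density $\prod\lambda_i\prod_{i<l}|\lambda_i^2-\lambda_l^2|$, since $|S|=\prod\lambda_i^2$.

Dominated convergence now gives the integrability assertion. It also gives the first formula of (8), with $\mathcal G_a(Q)=\gamma(aQ)|S|^{-1/2}$.

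### Step 3: evaluation

Write $Q=Q_B$. If $N$ is even, (4) and (8) give
$$D^N_\chi(B)=2\gamma(Q)|\Delta(Q)|^{-1/2}\operatorname*{Av}_a\,(\chi\chi_Q)(a).$$
This is the required value, by the first identity of (4).

If $N=1$, then $\mu=\chi(a)|a|^{-1/2}da$. Tate's local functional equation at $s=\frac12$ gives $D^1_\chi(c)=\varepsilon(\chi)\chi(c)|c|^{-1/2}$.

If $N$ is odd, by (6) we may assume that $Q=Q'\perp\langle c\rangle$ in the standard coordinates, with $B$ integral in the nonarchimedean case. Since $\mathcal G_a$ is multiplicative, (8) gives
$$\begin{aligned}D^N_\chi(B)&=\gamma(Q')\,|\Delta(Q')|^{-1/2}\,D^1_{\chi\chi_{Q'}}(c)\\&=\gamma(Q')\,\varepsilon(\chi\chi_{Q'})\,(\chi\chi_{Q'})(c)\,|\Delta(Q)|^{-1/2}.\end{aligned}$$
Let $E$ be the étale quadratic algebra attached to $\chi$. Applying (3) and (4) to $Q'\perp N_{E/F}$ yields
$$\gamma(Q')\,\varepsilon(\chi)=\operatorname{cl}(Q')\,\chi(\Delta(Q'))\,\varepsilon(\chi\chi_{Q'}).$$
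Since $\gamma(Q')^2=\chi_{Q'}(-1)$, the coefficient of $|\Delta(Q)|^{-1/2}$ is
$$\varepsilon(\chi)\,\chi(c\Delta(Q'))\,\chi_{Q'}(-c)\operatorname{cl}(Q')=\varepsilon(\chi)\,\chi(\Delta(Q))\operatorname{cl}(Q).$$
This proves Proposition 4.1 and Theorem A. ∎

## 5. The transfer kernel

From now on $F$ is nonarchimedean of characteristic not 2. We write $\eta=\eta_P$, $\mathrm N=N_{L/R}$ and $L^1=\ker \mathrm N$.

Give $L$ and $R$ the self-dual measures for their trace pairings. Give $L^1$ the measure for which the quotient measure on $L^1\backslash L^\times=\mathrm NL^\times$ is the additive measure $dr$ of $R$.

### 5.1. Integration over regular forms

Let $\mathcal B(P)$ be the finite set of forms $b_{P,c,a}$, where $c$ and $a$ run over representatives of $R^\times/\mathrm NL^\times$ and $F^\times/F^{\times2}$.

**Lemma 5.1.** *The sets $\mathcal B(P)$ represent each class of regular forms on $F^k$ exactly once. For $\varphi\in L^1(H)$,*
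$$\int_H\varphi(b)\,d^\times b=\Big(\frac{|2|}2\Big)^{e'}\int_{F^m}J(P)\sum_{b\in\mathcal B(P)}O_b(\varphi)\,dP,\qquad O_b(\varphi)=\int_{L^1\backslash H}\varphi(h^tbh)\,dh.$$

*Proof.* The operator $\nu=b^{-1}b^t$ is an isometry of $b$. For regular $b$, the space is the orthogonal sum of $\ker(\nu-1)$, of dimension $e'$, and a free $L$-module of rank one on which $\nu$ acts as $x$. This determines $P$.

On the second summand $b=\operatorname{Tr}(z\alpha\bar\beta)$ with $z/\bar z=x$, so $z\in(1+x)R^\times$. Isometries commute with $\nu$, so they are $L$-linear. This gives the classification, and shows that the stabilizer is $L^1\times\{\pm1\}^{e'}$.

Near a given $P$ we may keep $L$ fixed and vary $x\in L^1$. For fixed $c$ and $a$, the map $(h,x)\mapsto h^tbh$, with $h\in L^1\backslash H$, is then $2^{e'}$-to-one onto its image.

All our measures are absolute values of differential forms, so the Jacobian can be computed over $\overline F$. There the form on $L^1$ is $\bigwedge d\lambda_i/\lambda_i$. The form $b$ is a sum of $\langle a\rangle$ and blocks $\left(\begin{smallmatrix}0&z_i\\z_i'&0\end{smallmatrix}\right)$, with $x_i=z_i/z_i'$ and $t_i=x_i+x_i^{-1}$. The derivative in $h$ is $Y\mapsto Y^tb+bY$. Relative to $d^\times b$, the contributions are as follows, up to sign.

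- The diagonal block $i$ gives $\dfrac{(z_i+z_i')^2}{z_iz_i'}\dfrac{dx_i}{x_i}=\dfrac{(t_i+2)\,dt_i}{\sqrt{t_i^2-4}}$.
- A pair of blocks $i<l$ gives $\prod_{\pm,\pm}(1-x_i^{\pm1}x_l^{\pm1})=(t_i-t_l)^2$.
- If $k$ is odd, $\langle a\rangle$ gives $2$. Its pairing with block $i$ gives $(1-x_i)(1-x_i^{-1})=2-t_i$.

Since $dP=\pm\prod_{i<l}(t_i-t_l)\bigwedge dt_i$, the Jacobian is $|2|^{e'}J(P)$. ∎

Apply the same parametrization in dimension $N$, and use $\det(h^tBh)=(\det h)^2\det B$. It shows that $B\mapsto(\det B,p_B)$ is a submersion on the regular set, and that every regular polynomial of degree $n$ occurs as $p_B$. Since $m\le n$, the map $B\mapsto p_B(t)\in R$ is also a submersion.

### 5.2. The orbital integrals of $f^H$

Fix $b=b_{P,c,a}$ and $z=c(1+x)$. Consider the Hermitian matrix $h_B=zB+\bar zB^t$ over $L$. By (1),
$$\det h_B=\det B\cdot(z+\bar z)^e(\mathrm Nz)^n\,p_B(t).\tag{9}$$
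So $B\mapsto\det h_B\in R$ is a submersion on the regular set.

Let $B_0$ be regular. Since $B_0^{-1}B_0^t$ has distinct eigenvalues, $h_{B_0}$ has corank at most one in each factor of $L$. After a change of basis in $\mathrm{SL}_N(L)$, it is diagonal with first entries $d_1,\dots,d_{N-1}\in R^\times$. Put $d=d_1\cdots d_{N-1}$.

Elements of $R$ near 1 are norms of elements near 1. So, by Gram–Schmidt, for $B$ near $B_0$ the matrix $h_B$ in this basis is equivalent under $\mathrm{SL}_N(\mathcal O_L)$ to
$$\operatorname{diag}(d_1,\dots,d_{N-1},d_N),\qquad d_N=\det h_B/d.\tag{10}$$

Put $\Omega_a(B)=\gamma(aQ_B)|B|^{1/2}|B+B^t|^{-1/2}$ if $k$ is odd, and $\Omega_a=1$ if $k$ is even. Near $B_0$, define the distribution
$$K_b(B)=\Omega_a(B)\,|B|^m\,|z|_L^{N/2}\,\varepsilon_P^{N-1}\int_R\prod_i\frac{\eta_i(d)+\eta_i(r)}2\ \psi_R(r\det h_B)\,dr.\tag{11}$$
To evaluate $K_b(f)$, integrate first against $f(B)\,d^\times B$. By submersivity, the result has compact support in $r$.

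**Lemma 5.2.** *For almost all $P$ and all $b\in\mathcal B(P)$, the distribution $f\mapsto O_b(f^H)$ equals $K_b$ near each regular $B_0$.*

*Proof.* Unfolding the definition of $f^H$ gives
$$O_b(f^H)=|b|^{N/2}\int_{L^1\backslash M^\circ}\tilde f(X^tbX)\,dX.\tag{12}$$
For almost all $P$, this converges absolutely for every $f$. To see this, replace $\tilde f$ in the definition of $f^H$ by the characteristic function of $\varpi^{-j}M_N(\mathcal O)$, for $j=1,2,\dots$, and apply Lemma 5.1 to these integrable functions.

Write $X=(\xi,\xi_0)\in L^N\oplus(F^N)^{e'}$. The phase in $\tilde f(X^tbX)$ is
$$\sum_{i,l}B_{il}\,b(X_i,X_l)=\operatorname{Tr}_{R/F}(\xi h_B\bar\xi^{\,t})+aQ_B(\xi_0).\tag{13}$$
Comparing self-dual measures gives $|b|^{N/2}dX=|z|_L^{N/2}d\xi\cdot|a|^{e'N/2}d\xi_0$.

We truncate (12) to an increasing, exhausting sequence of sets of finite volume, and integrate first in $X$.

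For $\xi_0$ use $\varpi^{-j}\mathcal O^N$. By (2), this variable contributes $\gamma(aQ_B)|B+B^t|^{-1/2}$ for large $j$.

For $\xi$ we use, in each factor $L_i$, sets invariant under $L_i^1$ and $\mathrm{GL}_N(\mathcal O_{L_i})$. So we may replace $h_B$ by (10). Put $\Lambda=\varpi^{-2j}\mathcal O_{R_i}$. We claim that for large $j$, independent of $B$, the factor $i$ contributes
$$\varepsilon(\eta_i)^{N-1}\,\eta_i(d)\,|d|_{R_i}^{-1}\int_{\Lambda\cap \mathrm NL_i^\times}\psi_{R_i}(rd_N)\,dr.\tag{14}$$

*Suppose $L_i$ is a field.* Use the set $\varpi^{-j}\mathcal O_{L_i}^N$. By (2) and (4), each variable $l<N$ contributes $\varepsilon(\eta_i)\eta_i(d_l)|d_l|_{R_i}^{-1}$. The last variable, divided by $\operatorname{vol}(L_i^1)$, gives the integral in (14).

*Suppose $L_i=R_i\times R_i$.* Write $\xi=(\xi',\xi'')$ and use the set $\|\xi'\|\,\|\xi''\|\le|\varpi^{-2j}|_{R_i}$. The contribution is
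$$\operatorname{vol}(\mathcal O_{R_i}^\times)^{-1}\int_{\|\xi'\|=1}\int_{\Lambda^N}\psi_{R_i}\Big(\sum_ld_l\xi_l'\xi_l''\Big)\,d\xi''\,d\xi'.$$
For $l<N$, integration over $\xi''_l$ forces $d_l\xi'_l\in\Lambda^\perp$. For large $j$ these $\xi'_l$ are nonunits, so $\xi'_N$ is a unit. Each $l<N$ contributes
$$\operatorname{vol}(\Lambda)\operatorname{vol}(\Lambda^\perp)|d_l|_{R_i}^{-1}=|d_l|_{R_i}^{-1}.$$
The last variable gives the integral in (14). This proves the claim.

Now multiply the factors (14), substitute $r\mapsto d\cdot r$, and use
$$\eta_i(d)\,1_{d\mathrm NL_i^\times}(r)=\tfrac12\big(\eta_i(d)+\eta_i(r)\big).$$
Integrate against $f(B)|B|^{k/2}d^\times B$ and let $j\to\infty$. The result is $K_b(f)$. ∎

In particular, for almost all $P$ the local distributions $K_b$ glue over the regular set.

**Theorem 5.3.** *Let $N\ge2k-1$. Suppose that $\Theta_\sigma$ is a function and that $\Theta_\sigma(b)|b|^{N/2-k}$ is locally integrable on $M_k(F)$. Then, for $f$ supported in the regular set,*
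$$\Theta^N_\sigma(f)=\Big(\frac{|2|}2\Big)^{e'}\int_{F^m}J(P)\sum_{b\in\mathcal B(P)}\Theta_\sigma(b)\,K_b(f)\,dP,$$
*with absolute convergence. The hypothesis holds for $\sigma=\chi[k]$ and for $\sigma=\chi_1[k-1]\times\chi_2$.*

*Proof.* The functions $f^H1_{|b|\ge q^{-j}}$ have compact support in $H$. They are bi-invariant under one fixed compact open subgroup, and they tend to $f^H$ in $L^1$. By Proposition 3.1 and dominated convergence,
$$\Theta^N_\sigma(f)=\int_H\Theta_\sigma(b) f^H(b)\,d^\times b.$$
Now apply Lemmas 5.1 and 5.2.

For $\sigma=\chi[k]$, the hypothesis holds because $N/2-k>-1$. For $\sigma=\chi_1[k-1]\times\chi_2$, Theorem A gives, up to the sign of $A$,
$$\Theta_\sigma(b)=\chi_1(\det b)\,s_{\chi_1\chi_2}(Q_b)\,|\det b/\Delta(Q_b)|^{1/2}.\tag{15}$$
Hence $|\Theta_\sigma(b)|\,|b|^{N/2-k}=|D^k_{\chi_1\chi_2}(b)|\,|b|^{(N+1-2k)/2}$. This is locally integrable on $M_k(F)$ by Proposition 4.1. ∎

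## 6. Proofs of Theorems B and C and Corollary D

From now on $z=1+x$, and $h_B$ and $d$ refer to this $z$. Then $z+\bar z=\mathrm Nz=t+2$, and (9) reads
$$\det h_B=\det B\cdot(t+2)^{n+e}\,p_B(t).\tag{16}$$
Replacing $z$ by $cz$ multiplies $d$ by $c^{N-1}$ and $\det h_B$ by $c^N$. After the substitution $r\mapsto c^{-N}r$, formula (11) for $b_{P,c,a}$ becomes the formula for $b_{P,1,a}$, with the product replaced by
$$\eta(c)^{N-1}\prod_i\tfrac12\big(\eta_i(d)+\eta_i(c)\eta_i(r)\big).\tag{17}$$

### Proof of Theorem B

We first check that
$$\Theta_\sigma(b_{P,c,a})=\eta(c)^{N-1}\,\Theta_\sigma(b_{P,1,a}).\tag{18}$$
Introducing $c$ multiplies $\det b$ by $N_{R/F}(c)^2$. This proves (18) for odd $N$.

For even $N$, let $Q'(\alpha)=\operatorname{Tr}_{R/F}(c(t+2)\mathrm N\alpha)$ be the restriction of $Q_b$ to $L$. Introducing $c$ multiplies $\Delta(Q')$ by the same square, and multiplies $\gamma(Q')$ by $\eta(c)$. By (3) and (4), it multiplies $\operatorname{cl}(Q_b)$ by $\eta(c)$. So (18) follows from (15).

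Multiply (17) by $\eta(c)^{N-1}$ and sum over $c\in R^\times/\mathrm NL^\times$. The result is $\eta(d)$, which is independent of $r$. Therefore
$$\sum_c\eta(c)^{N-1}K_{b_{P,c,a}}(B)=\Omega_a(B)\,\varepsilon_P^{N-1}\eta(d)\,|B|^m|z|_L^{N/2}\,\delta_R(\det h_B),$$
where $\delta_R$ is the Dirac distribution on $R$. By (16),
$$|B|^m|z|_L^{N/2}\,\delta_R(\det h_B)=|P(-2)|^{-e/2}\,\delta_R(p_B(t)).$$
On the support of this measure we have $d_N=0$. So (10) and (13) show that
$$\varepsilon_P^{N-1}\,\eta(d)\,\gamma(aQ_B)^{e'}=\gamma(b_{P,1,a}\otimes B).$$

It remains to integrate over $P$. Let $\rho(P,B)\in F^m$ be the coefficient vector of $p_B\bmod P$. The measure on $R$ is $|\operatorname{disc}P|^{1/2}$ times the coefficient measure. Hence
$$\delta_R(p_B(t))=|\operatorname{disc}P|^{-1/2}\,\delta_{F^m}(\rho).$$
At $p_B=PP_1$, the derivative of $\rho$ in $P$ is $\dot P\mapsto-\dot PP_1\bmod P$. Its determinant is $\pm\operatorname{Res}(P,P_1)\neq0$.

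Thus $\{\rho=0\}$ is a finite covering of the regular set. Fubini's theorem on this manifold converts $\int\delta_{F^m}(\rho)\,(\cdots)\,dP$ into
$$\sum_{P\mid p_B}|\operatorname{Res}(P,p_B/P)|^{-1}(\cdots).$$
Substitute this in Theorem 5.3, and use $\frac{|2|}2\sum_a=2\operatorname{Av}_a$. ∎

### Proof of Theorem C

On $L$, the alternating form $b-b^t$ has determinant
$$\det(b|_L)\,N_{L/F}(1-x)=\det(b|_L)\,P(2),$$
and this is a square. So $\Theta_\sigma(b_{P,c,a})=\chi(P(2))\chi(a)^{e'}$.

Since $N$ is even, the sum of (17) over $c$ is $\eta(r)$. By (16), and since $t+2$ is a norm,
$$\sum_cK_{b_{P,c,a}}(B)=\Omega_a(B)\,\varepsilon_P^{N-1}\,\eta(\det B)\,\hat\eta(p_B(t)).$$
If $k$ is odd, then (4) and Theorem A give $\frac{|2|}2\sum_a\chi(a)\Omega_a(B)=\Theta^N_\chi(B)$. Now apply Theorem 5.3. ∎

### Proof of Corollary D

Take $k=2$ and $\chi=1$. Then $T$ is independent of $\psi$, so we take $\psi$ of conductor $\mathcal O$. Here $P=\tau-t$ with $t\in F$, and $\eta$ is the Hilbert symbol $(t^2-4,\cdot)$.

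If $t^2-4$ is a square, $\hat\eta$ vanishes on $F^\times$. Otherwise $1+\eta=2\cdot1_{\mathrm NL^\times}$, and (2) and (4) give
$$\hat\eta(y)=w(t)\,\varepsilon_P\,\eta(y)\,|y|^{-1}\quad(y\ne0),\qquad w(t)=\frac2{\operatorname{vol}(L^1)}.$$
Since $\operatorname{vol}(L^1)=\operatorname{vol}(\mathcal O_L^\times)/\operatorname{vol}(\mathrm N\mathcal O_L^\times)$, we have $w=2q/(q+1)$ for unramified $L$, and $w=q^{1/2}$ for ramified $L$.

Putting $z=1$ and $z'=-1$ in (1) shows that $(-1)^n\det B\equiv p_B(-2)$ modulo squares. On our open set $B$ is regular and $p_B$ has no root in $F$. So Theorem C becomes the absolutely convergent integral
$$\Theta^{2n}_{1[2]}(B)=\int_{t^2-4\notin F^{2}}w(t)\left|\frac{t+2}{t-2}\right|^{1/2}\frac{\big(t^2-4,\ p_B(t)p_B(-2)\big)}{|p_B(t)|}\,dt.$$
Only $t\in\mathcal O$ occurs. We have $p_B\equiv(\tau-2)^n\pmod\varpi$, so $p_B(-2)\equiv(-1)^n$ modulo squares. Let $\operatorname{sgn}$ be the quadratic character of $\mathbb F_q$, with $\operatorname{sgn}(0)=0$. There are four regions.

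**(i) $t\not\equiv\pm2\pmod\varpi$.** Exactly $(q-1)/2$ residue classes have $t^2-4$ a nonsquare, and the symbol is 1. The contribution is $(q-1)/(q+1)$.

**(ii) $|t+2|=q^{-i}$ with $i\ge1$.** The symbol is 1. All such $t$ occur when $i$ is odd, and half of them occur when $i$ is even. The contribution is
$$(1-q^{-1})\Big(q^{1/2}\sum_{i\text{ odd}}q^{-3i/2}+\frac q{q+1}\sum_{i\ge2\text{ even}}q^{-3i/2}\Big)=\frac1{q+1}.$$

**(iii) $|t-2|=q^{-i}$ with $i\ge2$ even.** Half of these $t$ occur. We have $|p_B(t)|=q^{-n}$, and the symbol is $(-1)^n$. The contribution is
$$(-q)^n\,\frac{q-1}{q+1}\sum_{i\ge2\text{ even}}q^{-i/2}=\frac{(-q)^n}{q+1}.$$

**(iv) $t=2+\varpi^is$ with $i$ odd and $s\in\mathcal O^\times$.** The symbol is
$$\big(\varpi s,\ (-\varpi)^nW(\varpi^{i-1}s)\big)=\operatorname{sgn}\big(s^nW(\varpi^{i-1}s)\big).$$
The contribution is therefore
$$q^n\sum_{i\text{ odd}}q^{(1-i)/2}\int_{\mathcal O^\times}\operatorname{sgn}\big(s^nW(\varpi^{i-1}s)\big)\,ds.$$
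The term $i=1$ is $q^{n-1}\sum_{s\in\mathbb F_q^\times}\operatorname{sgn}(s^n\overline W(s))$. The terms $i\ge3$ sum to $0$ if $n$ is odd, and to $q^{n-1}\operatorname{sgn}\overline W(0)$ if $n$ is even. In both cases the total is $q^{n-1}(\#C(\mathbb F_q)-q)$.

Adding the four contributions proves the corollary. ∎

As a check, for $n=2$ we have $\#C(\mathbb F_q)=q-1$, and the value is $0$. This is as expected: these $B$ are elliptic, and $1[2]\times1[2]$ is induced from a twisted parabolic.
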